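\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{claim}{Claim}[theorem]
\newcommand{\one}{\mathbf 1}

\title{Spectral radius, minimum degree and the Erd\H{o}s-S\'os theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spectral Erd\H{o}s-S\'os theorem of Cioab\u{a}, Desai and Tait needs spectral radius of order $\sqrt{kn}$ to force all trees with $k$ edges in an $n$-vertex graph. We show that vertices of small degree are the only reason for this dependence on $n$. For every $\varepsilon>0$ and all large $k$, every graph with minimum degree at least $(1+\varepsilon)k/2$ and spectral radius at least $(1+\varepsilon)k$ contains every tree with $k$ edges. Nothing is assumed about the order of the graph or the degrees of the tree, and both leading constants are best possible. This is a spectral strengthening of the asymptotic form of the Erd\H{o}s-S\'os theorem. We also prove that, under the same minimum degree condition, a single vertex of degree $C_\varepsilon k$ suffices. This is an approximate form, for all trees and all host graphs, of a conjecture of Besomi, Pavez-Sign\'e and Stein.
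\end{abstract}

\section{Introduction}

The Erd\H{o}s-S\'os conjecture was proved in 2026 by GPT-6 Astra; see Riordan and Scott \cite{RS} or Wood \cite{Wood}.

\begin{theorem}[Erd\H{o}s-S\'os theorem]\label{ES}
A graph with average degree greater than $k-1$ contains every tree with $k$ edges.
\end{theorem}

The adjacency spectral radius $\lambda(G)$ is at least the average degree of $G$. A spectral extremal theorem can therefore be stronger than its classical counterpart, as happens for Tur\'an's theorem \cite{Nik07}. For trees this programme meets an obstacle. Let $S_{n,s}$ be the join of $K_s$ with $n-s$ isolated vertices. It has no path on $2s+2$ vertices, although $\lambda(S_{n,s})\sim\sqrt{sn}$. Nikiforov \cite{Nik10} conjectured, and Cioab\u{a}, Desai and Tait \cite{CDT} proved, that for fixed $s\ge2$ and large $n$ every other $n$-vertex graph with at least this spectral radius contains all trees on $2s+2$ vertices. Individual trees were then studied in \cite{DKK,FLSZ}. Since the thresholds in these results grow with $n$, they do not give a linear bound on the number of edges.

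However, $S_{n,s}$ has minimum degree only $s$, and vertices of degree less than $k/2$ play no role in Theorem \ref{ES}: deleting them keeps the average degree above $k-1$. Our main result says that once such vertices are excluded, the spectral radius can replace the average degree.

\begin{theorem}\label{main}
For every $\varepsilon>0$ there is $k_0$ such that, for $k\ge k_0$, every graph $G$ with
\[
\delta(G)\ge(1+\varepsilon)\frac k2\qquad\text{and}\qquad\lambda(G)\ge(1+\varepsilon)k
\]
contains every tree with $k$ edges.
\end{theorem}

The graphs $K_k$ and $S_{n,\lfloor (k-1)/2\rfloor}$ show that neither leading constant can be lowered. A graph with average degree at least $(1+\varepsilon)k$ has a subgraph satisfying both hypotheses, so the theorem contains the asymptotic form of Theorem \ref{ES}. It also describes all graphs that miss a tree with $k\ge k_0$ edges. Each of them arises from a possibly empty graph of spectral radius less than $(1+\varepsilon)k$ by repeatedly adding vertices of degree less than $(1+\varepsilon)k/2$.

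As $\lambda(G)\ge\sqrt{\Delta(G)}$, a single vertex can be responsible for the spectral condition. This leads to a known problem. Following work of Havet, Reed, Stein and Wood \cite{HRSW}, it was conjectured by Besomi, Pavez-Sign\'e and Stein \cite{BPS} that $\delta(G)\ge k/2$ and $\Delta(G)\ge2k$ force all trees with $k$ edges. They proved an approximate version for bounded degree trees in dense graphs. Pokrovskiy, Versteegen and Williams \cite{PVW} treated conjectures of this type in arbitrary graphs, again for bounded degree trees. For general trees, Hyde and Reed \cite{HR} proved that there is a function $f$ such that $\delta(G)\ge\lfloor t/2\rfloor$ and $\Delta(G)\ge f(t)$ force every tree on $t$ vertices. We obtain a linear bound.

\begin{theorem}\label{maxdeg}
For every $\varepsilon>0$ there is $C_\varepsilon$ such that, for all $k$, every graph $G$ with $\delta(G)\ge(1+\varepsilon)k/2$ and $\Delta(G)\ge C_\varepsilon k$ contains every tree with $k$ edges.
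\end{theorem}

Some slack in the minimum degree is necessary here (see Section \ref{conclusion}). We do not obtain the conjectured constant $2$.

The closest earlier result is due to Davoodi, Piguet, \v{R}ada and Sanhueza-Matamala \cite{DPRS}. They proved that large graphs of order $n=O(k)$, with minimum degree at least $(1+\varepsilon)k/2$ and at least $\varepsilon n$ vertices of degree at least $(1+\varepsilon)k$, contain all trees with $k$ edges. This yields Theorem \ref{main} when $n=O(k)$. For sparse graphs their result covers only bounded degree trees, and it needs a positive proportion of large degrees, which a spectral condition does not supply.

Our proof borrows several ideas. Cutting a tree into seeds and shrubs goes back to Ajtai, Koml\'os, Simonovits and Szemer\'edi (see \cite{HP}). Our flows are an analogue of the skew-matchings of \cite{DPRS}, used without the regularity lemma. Our random embedding is a reweighted form of the self-avoiding walk of Sudakov and Vondr\'ak \cite{SV}, and vertices are sorted by Perron weight as in \cite{CDT}. We use Theorem \ref{ES} once, in Lemma \ref{avoid}, so we do not give a new proof of it.

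\section{Organization and Notation}

We may assume $\varepsilon\le1/3$. Put $\eta=\varepsilon/4$, $d=(1+\varepsilon/2)k/2$ and $t=k+1$. For large $k$, a counterexample to either theorem gives a graph $G=(V,E(G))$ and a tree $T$ on $t$ vertices with
\begin{equation}\label{standing}
T\not\subseteq G,\qquad\delta(G)\ge(1+\eta)d,\qquad t\le2(1-\eta)d .
\end{equation}
We assume \eqref{standing}, with $d$ large, throughout. The colour classes of $T$ are $A$ and $B$, where $|A|\le|B|$. We root $T$ at a centroid, so the subtree of every other vertex has at most $t/2$ vertices. The subtrees of the children of the root are the \emph{branches}. The \emph{top} of a connected subgraph of $T$ is its vertex closest to the root.

Section \ref{lemmas} contains two lemmas, which we use in Section \ref{sec:maxdeg} to prove Theorem \ref{maxdeg}. From Section \ref{sec:embed} onwards we may therefore assume $\Delta(G)\le Cd$ for a constant $C=C(\varepsilon)\ge2$. There we fix constants
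\[
1/d\ll1/K\ll\theta\ll\tau\ll\eta,\,1/C,
\]
chosen from right to left, and we measure sets in units of $d$:
\[
\|X\|=\frac{|X|}d,\qquad\deg_X(u)=\|N(u)\cap X\|,\qquad g(X)=\frac1d\sum_{u\in X}g(u),\qquad e(X,Y)=\frac1d\sum_{u\in X}\deg_Y(u),
\]
where $g$ is any function on $V$. Section \ref{sec:embed} reduces embedding $T$ to finding a system of fractional matchings. Section \ref{sec:structure} derives the structural consequences, and Section \ref{sec:proof} proves Theorem \ref{main}.

\section{Lemmas from extremal graph theory}\label{lemmas}

The first lemma lets us embed a forest away from any set of linear size.

\begin{lemma}\label{avoid}
Let $0<j<1$. Suppose there is a function $g$ such that, for every $M$ and every set of at most $Md$ vertices, at most $g(M)d$ vertices have $jd$ or more neighbours in that set. Then for every $M$ there is $M'=M'(M,g,\eta)$ with the following property. Every set $U$ with $|U|\le Md$ lies in a set $U^*$ with $|U^*|\le M'd$ such that, for every rooted forest $F$ with at most $(1-j)d$ vertices, every injection of the roots of $F$ into $V\setminus U^*$ extends to an embedding of $F$ in $G-U$.
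\end{lemma}

\begin{proof}
Given $U_0$ with $|U_0|\le Md$, let $U_{i+1}$ consist of $U_i$ and all vertices with at least $jd$ neighbours in $U_i$. Put $m=\lceil6(M+1)/\eta^2\rceil$ and $U_0^+=U_{m+1}$. Then $|U_0^+|/d$ is bounded in terms of $M,g,\eta$.

Suppose that a part of $F$, containing the roots and closed under taking parents, has been embedded with image $U'\subseteq V\setminus U_0^+$. We show that $\lfloor\eta d/4\rfloor$ further vertices can be embedded outside $U_0$.

Starting from $U_0\cup U'$, repeatedly add a vertex having fewer than $\eta d/4$ neighbours outside the current set. Let $D$ be the set of added vertices. Each brings at least $(1+3\eta/4)d$ new edges, so Theorem \ref{ES} gives
\[
(1+3\eta/4)d|D|\le d\bigl(|D|+(M+1)d\bigr).
\]
Thus $|D|\le4(M+1)d/(3\eta)$, and $|D\cap(U_{i+1}\setminus U_i)|\le\eta d/4$ for some $i<m$. The first vertex added from outside $U_{i+1}$ would have had fewer than $jd+\eta d/4+(1-j)d$ neighbours in the current set, which is impossible. Hence $D\subseteq U_m$.

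Every vertex of $U'$ has fewer than $jd$ neighbours in $U_m$, and so at least $\eta d$ neighbours outside $U_0\cup U'\cup D$. Every vertex outside that set has at least $\eta d/4$ neighbours outside it. The extension can therefore be made greedily.

Now obtain $U^*$ by applying the operation $^+$ to $U$ a total of $\lceil5/\eta\rceil$ times. Embed $F$ in batches, moving one step down this chain of sets with each batch.
\end{proof}

\begin{lemma}\label{cut}
For every integer $\sigma\ge1$ there is a set $I$ inside one colour class of $T$, with $|I|\le\max\{t/2-\sigma,0\}+2$, such that every component of $T-I$ has at most $\sigma$ vertices and only its top has neighbours in $I$.
\end{lemma}

\begin{proof}
If every branch has at most $\sigma$ vertices, let $I$ consist of the root. Otherwise $\sigma<t/2$. Call a vertex \emph{big} if its subtree has more than $\sigma$ vertices; the root has a big child. For each big $y\in B$, list the children that are not big by increasing subtree size. Keep the longest initial segment whose subtrees have at most $\sigma-1$ vertices in total, and call the other listed children \emph{surplus}. Let $I\subseteq A$ consist of the big vertices of $A$ and all surplus children.

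A component of $T-I$ is either a big vertex of $B$ with its kept subtrees, or the whole subtree of a vertex of $B$ that is not big. So it remains to bound $|I|$.

If some surplus child is a leaf, its parent kept $\sigma-1$ leaves, and $|I|\le|A|-\sigma+1$. Otherwise match every vertex of $I$ with one of its children. Call a big vertex \emph{special} if it lies in $B$ and has a surplus child, or lies in $A$ and has no big child. In the first case, the kept subtrees and the first surplus subtree contain at least $\sigma-2$ unmatched vertices. In the second case, so do the subtrees of the children. These sets are disjoint for different special vertices. Hence two special vertices give $2|I|+2(\sigma-2)\le t$, as required.

Every big vertex without a big child is special. So if only one vertex is special, the big vertices form a path from the root to it. Then all of $I$, except possibly the root, lies in one branch, and $2(|I|-1)+\sigma-2\le t/2$. This also suffices.
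\end{proof}

\section{Proof of Theorem \ref{maxdeg}}\label{sec:maxdeg}

Suppose there is a sequence of counterexamples with $\Delta(G)/k\to\infty$. By the theorem of Hyde and Reed, $k\to\infty$, so we may assume \eqref{standing}. Fix $\gamma\le\eta/3$ with $1/\gamma$ an integer. Call $j\in\{\gamma,2\gamma,\dots,1-\gamma\}$ \emph{crowded} if for some $M$ the quantity
\[
\frac1d\max_{|S|\le Md}\bigl|\{w:\ |N(w)\cap S|\ge jd\}\bigr|
\]
is unbounded along the sequence. If $j$ is not crowded, the hypothesis of Lemma \ref{avoid} holds for $j$ with one function $g$ for the whole sequence.

Suppose first that no value is crowded. Map the root of $T$ to a vertex $v$ of maximum degree, and embed the branches one at a time. Let $U$ be the set used so far. Far enough along the sequence, $v$ has a neighbour outside $U^*$. A branch has at most $(1-\gamma)d$ vertices, so Lemma \ref{avoid} embeds it from that neighbour. Thus $T\subseteq G$, a contradiction.

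Otherwise let $j$ be the largest crowded value. Along a subsequence there are disjoint sets $S,W$ with $|S|\le Md$ and $|W|=Nd$, where $N\to\infty$, such that every vertex of $W$ has at least $jd$ neighbours in $S$. Repeatedly delete vertices of $S$ with fewer than $\sqrt N d$ neighbours in $W$, and vertices of $W$ with fewer than $(j-\gamma/2)d$ neighbours in $S$. This removes at most $M\sqrt Nd^2+(j-\gamma/2)Nd^2<jNd^2$ edges between the two sets, so we end with nonempty sets, still called $S$ and $W$.

If $j=1-\gamma$, then $(j-\gamma/2)d\ge|A|$, and $T$ embeds greedily with $A$ in $S$ and $B$ in $W$. Otherwise $j+\gamma$ is not crowded. Apply Lemma \ref{cut} with $\sigma=\lfloor(1-j-\gamma)d\rfloor$. It gives
\[
|I|\le\max\{(j-2\gamma)d+1,0\}+2\le(j-\gamma/2)d.
\]
Embed $T$ from the root, with $I$ in $S$ and the components of $T-I$ outside $S$. For each component, let $U$ consist of $S$ and the vertices used so far. Place its top in $W\setminus U^*$, adjacent to the image of its parent if it has one; this is possible because $N\to\infty$. Then complete the component by Lemma \ref{avoid}. The parent of a vertex of $I$ is the top of a component, so its image has an unused neighbour in $S$. Again $T\subseteq G$. \qed

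\section{Flows and an embedding lemma}\label{sec:embed}

From now on $\Delta(G)\le Cd$. A \emph{flow at $y$} assigns weights $f(u,z)\in[0,K]$ to the pairs with $u\in N(y)$ and $z\in N(u)$, so that its \emph{value} $d^{-2}\sum f(u,z)$ lies in $[1-\tau,1]$. If $f(u,z)>0$, then $u$ is a \emph{root} and $z$ is a \emph{head} of $f$. The marginals are
\[
f_1(u)=\frac1d\sum_zf(u,z),\qquad f_2(z)=\frac1d\sum_uf(u,z).
\]
For nonnegative functions or constants $\alpha,\beta$, we call $f$ an \emph{$(\alpha,\beta)$-flow} if $f_1\le\alpha$ and $f_2\le\beta$.

\begin{lemma}\label{mincut}
Let $X\subseteq N(y)$ and $Y\subseteq V$, and let $\alpha\le1/\tau$ on $X$. If $y$ has no $(\alpha,\beta)$-flow with roots in $X$ and heads in $Y$, then there are $I\subseteq X$ and $Z\subseteq Y$ with
\[
\alpha(X\setminus I)+\beta(Z)\le1-\tau/2\qquad\text{and}\qquad\deg_{Y\setminus Z}(u)\le\theta\ \text{ for all }u\in I.
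\]
If $Y=V$ and $\alpha\le\beta$ on $X$, then $I$ and $Z$ can be taken disjoint.
\end{lemma}

\begin{proof}
By the max-flow min-cut theorem, the largest attainable value is
\begin{equation}\label{cutvalue}
\min_{I\subseteq X,\ Z\subseteq Y}\ \alpha(X\setminus I)+\beta(Z)+Ke(I,Y\setminus Z),
\end{equation}
so this is less than $1-\tau$. Under the additional hypotheses, replacing $(I,Z)$ by $(I\setminus Z,Z\setminus I)$ does not increase the expression. Finally remove from $I$ the vertices with $\deg_{Y\setminus Z}>\theta$. This adds at most $1/(K\theta\tau)\le\tau/2$ to the first term.
\end{proof}

We say that nonempty sets $S,W$ are \emph{$\gamma$-linked} if $\deg_W\ge\gamma$ on $S$ and $\deg_S\ge\gamma$ on $W$.

\begin{lemma}\label{peel}
For every $c>0$ there is $\gamma=\gamma(c,\theta,C)>0$ such that the following holds. If $\|S_0\|,\|W_0\|,\|Y\|\le N$ and $e(S_0,W_0)\ge cN>0$, then there are $\gamma$-linked sets $S\subseteq S_0$ and $W\subseteq W_0$ such that every $y\in S$ has at most $\theta d$ neighbours $u\in Y$ with $\deg_S(u)<\gamma$.
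\end{lemma}

\begin{proof}
Start from $S_0,W_0$ and repeatedly delete a vertex violating one of the conditions. Deletions for low degree decrease $e(S,W)$ by at most $2\gamma N$ in total. A vertex $u\in Y$ is a witness for fewer than $\gamma d$ deletions of the other kind. So there are at most $\gamma Nd/\theta$ of those, and they decrease $e(S,W)$ by at most $C\gamma N/\theta$. For small $\gamma$, something remains.
\end{proof}

Put $\omega=d^{1/100}$. A vertex of $T$ is \emph{principal} if it is the root or has at least $d/\omega^4$ children; there are $O(\omega^4)$ of them. A \emph{twig} is the subtree of a child of a principal vertex, provided that it has at most $\omega$ vertices. Let $T_0$ be $T$ with all twigs removed. A vertex of a subtree is \emph{even} or \emph{odd} according to its distance from the top of that subtree.

Let $\psi=(2-6\tau)d/t\ge1+\eta/2$, and define the \emph{mass} of a set of $n$ vertices of $T$ as $\psi n/d+\tau$. We use six masses, each at least $\tau$:
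\begin{itemize}
\item $a_0$ and $b_0$, for the vertices of $T_0$ in $A$ and in $B$;
\item $r_1$ and $h_1$, for the even and the odd vertices of the twigs attached to $A$;
\item $r_2$ and $h_2$, for the even and the odd vertices of the twigs attached to $B$.
\end{itemize}
We write
\[
a=a_0+h_1+r_2\le1,\qquad b=b_0+r_1+h_2=2-a,\qquad s=a_0+r_2=a-h_1.
\]
Given a colour class $P$, let $Q$ be the other class and set
\[
(p_0,q_0,r,h,r',h')=\begin{cases}(a_0,b_0,r_1,h_1,r_2,h_2)&\text{if }P=A,\\(b_0,a_0,r_2,h_2,r_1,h_1)&\text{if }P=B.\end{cases}
\]
A \emph{$\gamma$-scheme} consists of a class $P$, $\gamma$-linked sets $S,W$, and nonnegative functions $\alpha_i,\beta_i$ $(i=0,1,2)$ on $V$, such that:
\begin{enumerate}
\item[(S1)] every $y\in S$ has an $(\alpha_0,\beta_0)$-flow all of whose roots satisfy $\deg_S\ge\gamma$;
\item[(S2)] every $w\in W$ has an $(\alpha_1,\beta_1)$-flow;
\item[(S3)] $q_0\alpha_0+p_0\beta_0+r'\alpha_1+h'\beta_1\le1$ and $r\alpha_2+h\beta_2\le1$;
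\item[(S4)] whenever $0\le R\le\alpha_1$, $0\le H\le\beta_1$ and $R(V),H(V)\le1$, every $y\in S$ has a $(\rho\alpha_2,\rho\beta_2)$-flow, where $\rho=1-q_0\alpha_0-p_0\beta_0-r'R-h'H$.
\end{enumerate}
The three kinds of flow will carry $T_0$, the twigs attached to $Q$, and the twigs attached to $P$. The function $\rho$ is the capacity left for the last of these.

\begin{lemma}\label{embed}
For every fixed $\gamma>0$ and all large $d$, there is no $\gamma$-scheme.
\end{lemma}

\begin{proof}
Given a scheme, we embed $T$. Fix $\zeta$ with $1/d\ll\zeta\ll\tau$. Implicit constants in this proof may depend on every parameter except $d$.

\medskip\noindent\emph{Step 1: cutting the tree.} We choose a set of \emph{seeds} in $T_0$.

First take all principal vertices, and all neighbours in $T_0$ of the principal vertices of $Q$. This gives $O(d/\omega)$ seeds. Indeed, among the children in $T_0$ of principal vertices, $O(\omega^4)$ have a principal vertex in their subtree, and the others have disjoint subtrees of size more than $\omega$.

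Next take the vertices of $P\cap V(T_0)$ whose depth lies in one residue class modulo $2\lceil\omega\rceil$ of the parity of $P$, chosen to contain at most $t/\omega$ of them.

Finally, while some component of the non-seeds has more than $d/\omega^3$ vertices, consider a lowest vertex with more than $d/\omega^3$ descendants in its component, counting itself. Make it a seed if it lies in $P$, and otherwise make its children in $T_0$ seeds. This happens $O(\omega^3)$ times and adds at most $d/\omega^4$ seeds each time.

Call the resulting components \emph{shrubs}, and call shrubs and twigs \emph{pieces}. There are $O(d/\omega)$ seeds. Every piece has at most $d/\omega^3$ vertices and height $O(\omega)$. All seeds adjacent to a shrub lie in $P$, so the even vertices of a shrub lie in $Q$.

\medskip\noindent\emph{Step 2: kernels.} Seeds in $P$ will go to $S$ and seeds in $Q$ to $W$. Fix a flow as in (S1) at each $y\in S$, and one as in (S2) at each $w\in W$. A piece uses a flow at the image of its parent: the flow from (S1) if it is a shrub, and the flow from (S2) if it is a twig attached to $Q$.

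The twigs attached to $P$ are embedded after all other pieces handled in Step 3. At that time put
\[
R=\frac{\psi}{r'd}\sum_{v\text{ even}}f^v_1,\qquad H=\frac{\psi}{h'd}\sum_{v\text{ odd}}f^v_2,
\]
where $v$ ranges over the embedded vertices of twigs attached to $Q$, and $f^v$ is the flow used by the twig of $v$. These functions qualify for (S4). The twigs attached to $P$ use the flows from (S4), where the flow at $y$ is chosen by a fixed rule from the values of $\rho$ within distance $2$ of $y$.

We split each flow $f$ into two parts. Apply the following operations to the current $f$ as long as possible. If $0<f_2(z)<\zeta$, move all pairs with head $z$ to the \emph{open part} $f^o$. If $0<f_1(u)<\zeta$, delete all pairs with root $u$. What remains is the \emph{closed part} $f^c$. Then delete from $f^o$ the roots with $f_1^o(u)<\zeta$, and discard any part whose value is less than $\tau$. The two parts have total value at least $1-\tau-2C\zeta-2\tau\ge1-4\tau$. The nonzero values of $f^c_1,f^c_2,f^o_1$ are at least $\zeta$, while $f^o_2<\zeta$.

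When a piece is started, it picks one of the parts with probability proportional to its value. Each vertex of $T$ then has a \emph{kernel}, a probability distribution on $V$ determined as follows.
\begin{itemize}
\item The kernel of the top of a piece is proportional to the first marginal of the chosen part.
\item In the closed case, a child of an even vertex placed at $u$ has kernel proportional to $f^c(u,\cdot)$. A child of an odd vertex placed at $z$ has kernel proportional to $f^c(\cdot,z)$.
\item In the open case, a child of the top, placed at $u$, has kernel proportional to $f^o(u,\cdot)$. Each deeper vertex has the uniform kernel on the neighbourhood of its parent's image.
\item A seed in $P$ (respectively $Q$) has the uniform kernel on the neighbours in $S$ (respectively $W$) of its parent's image. For the root, use the neighbours of a fixed vertex of $W$ (respectively $S$).
\end{itemize}
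There is one exception. If a shrub contains the parent of a seed and its flow has an open part, we \emph{postpone} this shrub, with everything below it, to Step 4. Consequently, if the parent of a seed handled in Step 3 lies in a shrub, it is placed on a root of a flow from (S1). So every seed kernel is uniform on at least $\gamma d$ vertices.

Let $\mathcal K$ be the family of all kernels that can arise, including the uniform distribution on every neighbourhood. Each has maximum $O(1/d)$ and support of size at most $Cd$. The flow at $y$ from (S4) depends only on which principal vertices are placed within distance $4$ of $y$, and where. This leaves $\exp(O(\omega^4\log d))$ possibilities. Hence each vertex of $G$ lies in the support of at most $\exp(d^{1/20})$ members of $\mathcal K$.

\medskip\noindent\emph{Step 3: the random embedding.} We embed the vertices that are not postponed, parents before children, treating each piece in consecutive steps. We maintain a \emph{load} $\ell(z)$, initially $0$, and set
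\[
\chi(z)=\frac{\one[z\text{ is unused}]}{1-\ell(z)},\qquad\langle\kappa,\chi\rangle=\sum_z\kappa(z)\chi(z).
\]
A vertex with kernel $\kappa$ is mapped to $z$ with probability $\kappa(z)\chi(z)/\langle\kappa,\chi\rangle$. Then every $\ell(z)$ is increased by $\kappa(z)/\langle\kappa,\chi\rangle$. We \emph{abort} as soon as
\[
\ell(z)>1-\eta/4\ \text{ for some }z,\qquad\text{or}\qquad|\langle\kappa,\chi\rangle-1|>d^{-1/3}\ \text{ for some }\kappa\in\mathcal K.
\]
Up to that time $\chi\le5/\eta$. We show that each way of aborting has probability $o(1)$.

If the load of an unused vertex $z$ is about to rise by $\lambda_z$, then $z$ is chosen with probability $\lambda_z/(1-\ell(z))$. Hence $\chi(z)$ is a martingale. So each $\langle\kappa,\chi\rangle$ is a martingale, starting at $1$, with at most $2d$ increments of size $O(1/d)$. It stays constant until the first step whose kernel meets the support of $\kappa$. At most $2Cd^2\exp(d^{1/20})$ kernels are ever met. List them in the order in which they are first met, and apply Azuma's inequality to each from that time on. Each deviates by more than $d^{-1/3}$ with probability $\exp(-\Omega(d^{1/3}))$, and a union bound deals with the second way of aborting.

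\begin{claim}\label{loadclaim}
Condition on the history before a piece with flow $f$ is started. The expected contribution to $\ell(z)$ of an even (respectively odd) vertex of the piece, counted as $0$ after an abort, is at most
\[
\frac{1+o(1)}{1-4\tau}\cdot\frac{f_i(z)}d+\frac{8C\zeta}{\eta\tau d},\qquad\text{with }i=1\text{ (respectively }i=2).
\]
\end{claim}

\begin{proof}
Let $\chi^\circ$ be the value of $\chi$ when the piece is started. During the piece, loads rise by $O(\omega^{-3})$, so $\chi\le(1+O(\omega^{-3}))\chi^\circ$. Condition on the chosen part, and let $L_v(z)$ be the expected contribution of $v$ to $\ell(z)$. Then $v$ is mapped to $u$ with probability at most $(1+O(\omega^{-3}))\chi^\circ(u)L_v(u)$. So if $v'$ is a child of $v$, with kernel $\kappa_u$ when $v$ is placed at $u$, then
\begin{equation}\label{recursion}
L_{v'}(z)\le(1+O(\omega^{-3}))\sum_uL_v(u)\chi^\circ(u)\kappa_u(z).
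\end{equation}
Suppose that $L_v\le c\pi$, and that $\pi(u)\kappa_u(z)=\pi'(z)\kappa^*_z(u)$ with $\kappa_z^*\in\mathcal K$. Since $\langle\kappa_z^*,\chi^\circ\rangle\le1+d^{-1/3}$, we obtain $L_{v'}\le(1+O(\omega^{-3}))c\pi'$. The height of the piece is $O(\omega)$, so these error factors multiply to $1+o(1)$.

In the closed case this applies with $\pi,\pi'$ the two marginals of $f^c$, normalized to be probability distributions. In the open case the top contributes at most $1+o(1)$ times the normalized $f^o_1$. For its children, \eqref{recursion} with $\chi^\circ\le5/\eta$ and $f^o_2<\zeta$ gives
\[
L_{v'}(z)\le\frac{7\zeta}{\eta\tau d}\le\frac{7\zeta|N(z)|}{\eta\tau d^2}.
\]
Below them, use $\pi(z)=\pi'(z)=|N(z)|$. Averaging over the choice of the part proves the claim.
\end{proof}

Sum the bounds of Claim \ref{loadclaim} over all pieces. By (S3) and the definition of $\rho$, for every history the result is at most
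\[
\frac{1+o(1)}{(1-4\tau)\psi}\bigl(q_0\alpha_0+p_0\beta_0+r'R+h'H+\rho(r\alpha_2+h\beta_2)\bigr)(z)+\frac{16C\zeta}{\eta\tau}\le1-\frac\eta3 .
\]
The seeds add $O(1/\omega)$ to any load. A piece with $n_i$ vertices adds $O(n_i/d)$, and $\sum_i(n_i/d)^2\le2\omega^{-3}$. At most $2Cd^2$ vertices ever receive load. List them in the order in which they first do, and apply Azuma's inequality to the subsequent pieces. Each load exceeds $1-\eta/4$ with probability $\exp(-\Omega(\omega^3))$. We may therefore fix an outcome in which we never abort.

\medskip\noindent\emph{Step 4: the postponed subtrees.} There are $O(d/\omega)$ of these. Each has at most $t/2$ vertices, and its top, not being principal, has fewer than $d/\omega^4$ children. For each in turn we reserve at most $m=\lceil\log d\rceil$ \emph{candidates} for its top, as follows.

Let $f^o$ be the open part of its flow. Let $\kappa$ be the kernel proportional to $f_1^o$, and $\kappa_u$ the kernel proportional to $f^o(u,\cdot)$. Since $\langle\kappa,\chi\rangle\ge1/2$ and only $o(d)$ vertices are ever reserved, the unused and unreserved vertices have $\kappa$-probability at least $\eta/11$. Sample $u_1,\dots,u_m$ independently from $\kappa$ conditioned on this set, and let $\bar\kappa=\frac1m\sum_i\kappa_{u_i}$. The expectation of $\kappa_{u_i}(z)$ is at most $11\zeta/(\eta\tau d)$ for every $z$. So for some choice of the candidates $u_1,\dots,u_m$,
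\[
\sum_z\bar\kappa(z)^2\le O\Bigl(\frac1{md}\Bigr)+\frac{11\zeta}{\eta\tau d}\le\frac{12\zeta}{\eta\tau d}.
\]

After all candidates are reserved, embed the postponed subtrees one at a time. Let $U$ consist of all used and reserved vertices, so $|U|\le3d$. Lemma \ref{avoid} applies with $j=\eta$ and $g(M)=CM/\eta$. It gives $|U^*|\le M'd$, where $M'$ depends only on $\eta$ and $C$. By the Cauchy-Schwarz inequality,
\[
\sum_{z\in U^*}\bar\kappa(z)\le\Bigl(\frac{12\zeta M'}{\eta\tau}\Bigr)^{1/2}\le\frac12 .
\]
Hence some candidate has $\Omega(d)$ neighbours outside $U^*$. Place the top on this candidate and its children on such neighbours, and finish the subtree by Lemma \ref{avoid}. This embeds $T$, contradicting \eqref{standing}.
\end{proof}

\section{Structural results for $T$-free graphs}\label{sec:structure}

A \emph{closed pair} consists of disjoint sets $I,Z$ with $\|I\|\le C$, $\|Z\|\le2-\tau^2$, and $\deg_{V\setminus Z}(u)\le\theta$ for all $u\in I$. Closed pairs will be the obstructions to our flows. We first show that few vertices of $Z$ can have large degree into $I$.

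\begin{lemma}\label{closed}
Let $(I,Z)$ be a closed pair, and let $Z_\iota=\{z\in Z:\deg_I(z)\ge\iota\}$. Then
\[
\textup{(i)}\ \ \|Z_2\|<\theta,\qquad\qquad\textup{(ii)}\ \ \|\{u\in I:\deg_{Z_b}(u)\ge s\}\|<\theta.
\]
\end{lemma}

\begin{proof}
Note that $\deg_Z\ge1+\eta-\theta$ on $I$. Flows at vertices of $I$ will always have roots in $Z$ and heads in $I$. Flows at vertices of $Z$ will have roots in $I$ and heads in $Z$.

\begin{claim}\label{parity}
Let $\iota\ge b$, and suppose every vertex of $W_0\subseteq I$ has a $\bigl(1/s,(1-b_0/\iota)/h_2\bigr)$-flow. Then $e(Z_\iota,W_0)<\theta^2$.
\end{claim}

\begin{proof}
Otherwise Lemma \ref{peel}, with $Y=I$, gives $\gamma$-linked sets $S\subseteq Z_\iota$ and $W\subseteq W_0$. Take $P=A$ and
\[
(\alpha_0,\beta_0)=\Bigl(\frac{\one_I}\iota,\one_Z\Bigr),\quad(\alpha_1,\beta_1)=\Bigl(\frac{\one_Z}s,\frac{1-b_0/\iota}{h_2}\one_I\Bigr),\quad(\alpha_2,\beta_2)=\Bigl(\frac{\one_I}{r_1},\frac{\one_Z}{h_1}\Bigr).
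\]
For (S1), spread the roots uniformly over the neighbours of $y$ in $I$ that have $\deg_S\ge\gamma$; there are at least $(\iota-\theta)d$ of them. Spread the weight of each root uniformly over its neighbours in $Z$. Condition (S2) is assumed, and (S3) holds because $r_2/s=1-a_0/s\le1-a_0$. For (S4), all $y\in S$ and $u\in I$ satisfy
\[
\rho(N(y)\cap I)\ge\iota-b_0-h_2\ge r_1,\qquad\rho(N(u)\cap Z)\ge1-a_0-r_2\ge h_1 .
\]
So $f(u,z)=\rho(u)\rho(z)/\bigl(\rho(N(y)\cap I)\,\rho(N(u)\cap Z)\bigr)$ is a suitable flow. This contradicts Lemma \ref{embed}.
\end{proof}

Since $h_2\le b-b_0$, the claim with $\iota=b$ applies to any set of vertices with $(1/s,1/b)$-flows. A vertex $u\in I$ with $\deg_{Z_b}(u)\ge s$ has such a flow: spread uniformly over its neighbours in $Z_b$, and then over their neighbours in $I$. As $s\theta>\theta^2$, this proves (ii).

For (i), suppose $\|Z_2\|\ge\theta$. Call $y\in Z_2$ \emph{narrow} if there are $I'\subseteq N(y)\cap I$ and $Z'\subseteq Z$ with $\|I'\|\ge b\ge\|Z'\|$ and $\deg_{Z\setminus Z'}\le\theta$ on $I'$.

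\emph{Few vertices are narrow.} For such $I',Z'$ we have $\deg_{Z'}\ge1+\eta/2$ on $I'$. We show that each $w\in I'$ has a $(1/a,1/b)$-flow. If not, Lemma \ref{mincut} gives $Z''\subseteq N(w)\cap Z'$ and $I''\subseteq I$ with
\[
\|Z''\|\ge1+\eta/2-a,\qquad\|I''\|\le(1-\tau/2)b,\qquad\deg_{I\setminus I''}\le\theta\text{ on }Z''.
\]
Then $\|Z'\setminus Z''\|\le1-\eta/2$, so $\deg_{Z''}\ge\eta$ on $I'$. This gives $\eta\tau/2\le e(I'\setminus I'',Z'')\le2\theta$, which is false. Thus a narrow vertex has at least $bd$ neighbours with $(1/s,1/b)$-flows. By Claim \ref{parity}, there are fewer than $\theta^2d$ narrow vertices. So the set $S_0$ of the other vertices of $Z_2$ has $\|S_0\|\ge\theta/2$.

\emph{Many vertices have $(1,1)$-flows.} Let $W_0$ be the set of vertices of $I$ with a $(1,1)$-flow. Given $y\in S_0$, choose $I'\subseteq N(y)\cap I$ and $Z'\subseteq Z$ to maximize
\[
\|I'\|-\|Z'\|-Ke(I',Z\setminus Z').
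\]
The maximum is at least $2-\|Z\|\ge\tau^2$. Hence $\|I'\|\ge\tau^2$ and $e(I',Z\setminus Z')\le C/K$, so at least $\tau^2d/2$ vertices $w\in I'$ have $\deg_{Z'}(w)\ge1$. By maximality,
\[
\|Z''\|\le\|I''\|+Ke(Z'',I'\setminus I'')\qquad\text{for all }Z''\subseteq Z',\ I''\subseteq I'.
\]
By \eqref{cutvalue}, each of these vertices $w$ lies in $W_0$. Therefore $e(S_0,W_0)\ge\theta\tau^2/4>\theta^2$. Claim \ref{parity} with $\iota=2$ now forces $h_2>1-b_0/2$, that is, $r_1+b_0/2<b-1$. It follows that
\begin{equation}\label{room}
r_1+\frac{b_0}b\le\frac2b\Bigl(r_1+\frac{b_0}2\Bigr)<\frac{2(b-1)}b\le1 .
\end{equation}

\emph{A scheme with the classes exchanged.} Apply Lemma \ref{peel} to $S_0,W_0$ and $Y=I$. Take $P=B$ and
\[
(\alpha_0,\beta_0)=\Bigl(\frac{\one_I}a,\frac{\one_Z}b\Bigr),\qquad(\alpha_1,\beta_1)=(\one_Z,\one_I),\qquad(\alpha_2,\beta_2)=\Bigl(\frac{\one_I}{r_2},\frac{\one_Z}{h_2}\Bigr).
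\]
Condition (S2) holds by the choice of $W_0$. Condition (S3) follows from \eqref{room} and $a_0/a+h_1\le1$.

If (S1) fails at $y$, apply Lemma \ref{mincut} to the neighbours of $y$ in $I$ with $\deg_S\ge\gamma$. It gives $I',Z'$ with $\|Z'\|\le b$ and $\|I'\|\ge2-\theta-(1-\tau/2)a\ge b$, so $y$ is narrow.

If (S4) fails at $y$, apply Lemma \ref{mincut} to $X=N(y)\cap I$. It gives $I',Z'$ with $\rho(X\setminus I')\le r_2$ and $\rho(Z')\le h_2$. Hence
\[
\Bigl(1-\frac{a_0}a\Bigr)\|X\setminus I'\|\le r_2+h_1=a-a_0,\qquad\Bigl(1-\frac{b_0}b\Bigr)\|Z'\|\le h_2+r_1=b-b_0.
\]
So $\|I'\|\ge2-a=b\ge\|Z'\|$, and again $y$ is narrow. As $S\subseteq S_0$, neither failure occurs. We have a scheme, contradicting Lemma \ref{embed}.
\end{proof}

Given $x:V\to[0,1]$, call a vertex $u$ \emph{good} if $x(N(u))\ge2x(u)-\theta$. From here on, the constants in $O(\theta)$ depend only on $C$.

\begin{lemma}\label{hall}
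If $(I,Z)$ is a closed pair and all vertices of $I$ are good, then
\[
x(I)\le x(Z)+O(\theta)\qquad\text{and}\qquad x(I)\le\frac b2\,x(Z)+as+O(\theta).
\]
\end{lemma}

\begin{proof}
Summing over $I$ gives $2x(I)\le\frac1d\sum_{z\in Z}x(z)\deg_I(z)+O(\theta)$. The first bound now follows from Lemma \ref{closed}(i). The same part gives $\|I\|\le e(I,Z)\le2\|Z\|+C\theta\le4$. By Lemma \ref{closed}(ii), $e(I,Z_b)\le4s+2\theta$. For $z\in Z_b\setminus Z_2$ we have $\deg_I(z)-b\le\frac a2\deg_I(z)$. Thus
\[
2x(I)\le b\,x(Z)+\frac a2e(I,Z_b)+O(\theta)\le b\,x(Z)+2as+O(\theta).\qedhere
\]
\end{proof}

The next lemma is the only place where the spectral radius is used.

\begin{lemma}\label{perron}
Suppose $\lambda(G)\ge2(1+\eta)d$. Then there are $x:V\to[0,1]$, $\xi\in(0,1]$, and $\gamma$-linked sets $S,W$, with $\gamma=\gamma(\theta,C)>0$, such that:
\begin{enumerate}
\item[\textup{(a)}] every $y\in S$ has a set $X_y$ of good neighbours with $x(X_y)\ge2$, on which $x\le\xi$ and $\deg_S\ge\gamma$;
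\item[\textup{(b)}] if $\xi>1/2$, every $w\in W$ has a set $X'_w$ of good neighbours with $x(X'_w)\ge2\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an integer $J$ with $(1+\theta)^{-J}\le\theta$. Put $\Lambda=8C/\theta$, and let $\Gamma$ be large in terms of $J,\Lambda$. Let $v$ be a nonnegative eigenvector for $\lambda(G)$, and for $i\in\mathbb Z$ define the layer
\[
V_i=\{u:(1+\theta)^{-i-1}<v(u)\le(1+\theta)^{-i}\}.
\]
Rescale $v$ by a power of $1+\theta$ so that $|V_i|\Gamma^{-i}$ is largest at $i=0$. Then $|V_i|\le\Gamma^i|V_0|$ for all $i$. In particular $V_-=\bigcup_{i<0}V_i$ satisfies $v(V_-)\le4\|V_0\|/\Gamma$. Set $x=0$ on $V_-$ and $x=v$ elsewhere.

Call $u$ \emph{bad} if $v(N(u)\cap V_-)>\theta$, and \emph{spoiled} if it is bad or has more than $\theta d$ bad neighbours. At most $8C^2|V_0|/(\Gamma\theta^2)$ vertices are spoiled. If $u$ is not bad, the eigenvalue equation gives
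\begin{equation}\label{eigen}
x(N(u))\ge2(1+\eta)x(u)-\theta,
\end{equation}
so $u$ is good.

Let $Y=V_0\cup\dots\cup V_J$, so that $\|Y\|\le2\Gamma^J\|V_0\|$ and $x\le\theta$ outside $Y$. By \eqref{eigen}, unspoiled vertices of $V_0$ have $\deg_Y\ge1$. Hence $e(V_0,Y)\ge\|V_0\|/2$. Write $e_i=e(V_0,V_i)$, and choose $j\in\{0,\dots,J\}$ maximizing $e_j\Lambda^{-j}$. Then
\[
e_j\ge\frac{\|V_0\|}{(2J+2)\Lambda^J},\qquad\sum_{0\le i<j}e_i\le\frac{2e_j}\Lambda .
\]
The vertices of $V_0$ with more than $\theta d$ neighbours in $V_0\cup\dots\cup V_{j-1}$ contribute at most $2Ce_j/(\Lambda\theta)=e_j/4$ to $e_j$. Spoiled vertices contribute at most $e_j/4$, since $\Gamma$ is large. Remove both kinds of vertex from $V_0$ to get $S_0$, and remove the spoiled vertices from $V_j$ to get $W_0$. Then $e(S_0,W_0)\ge e_j/2$, and Lemma \ref{peel} provides $S$ and $W$.

Put $\xi=(1+\theta)^{-j}$. Let $X_y$ consist of the neighbours of $y$ in $V_j\cup\dots\cup V_J$ that are not bad and have $\deg_S\ge\gamma$. Let $X'_w$ consist of the neighbours of $w$ that are not bad. By \eqref{eigen},
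\[
x(X_y)\ge\frac{2(1+\eta)}{1+\theta}-O(\theta),\qquad x(X'_w)\ge\frac{2(1+\eta)\xi}{1+\theta}-O(\theta),
\]
which gives (a) and (b).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Suppose $G$ is a counterexample. Then \eqref{standing} holds, $\lambda(G)\ge2(1+\eta)d$, and $\Delta(G)\le Cd$ by Theorem \ref{maxdeg}. Take $x,\xi,S,W$ from Lemma \ref{perron}. We complete $S,W$ to a scheme, contradicting Lemma \ref{embed}.

Let $L=\{u:x(u)\le\xi\}$, and set $\alpha_0=\frac12\one_L$ and $\beta_0=\frac12$. If (S1) fails at $y$, Lemma \ref{mincut} with $X=X_y$ and $Y=V$ gives a closed pair with $\|X\setminus I\|+\|Z\|\le2-\tau$. Lemma \ref{hall} then yields
\[
2\le x(X)\le x(X\setminus I)+x(Z)+O(\theta)\le2-\tau+O(\theta),
\]
which is false. So (S1) holds.

For a choice of $P$, write $\mu=a_0+b_0$, $m=r+h$ and $m'=r'+h'$, so that $\mu+m+m'=2$. Any $\rho$ as in (S4) satisfies $\rho(U)\ge(1-\mu/2)\|U\|-m'$ for all $U\subseteq V$. Since $m\ge2\tau$,
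\begin{equation}\label{small}
\rho(U)\le(1-\tau/2)m\quad\Longrightarrow\quad\|U\|\le2-\tau^2 .
\end{equation}

\medskip\noindent\textbf{Case 1: $\xi\le1/2$.} Choose $P$ so that $m'\le m$, and put $\alpha_1=\beta_1=1$ and $\alpha_2=\beta_2=1/m$. Condition (S2) holds by spreading uniformly over neighbourhoods, and (S3) holds since $\mu/2+m'\le1$.

Suppose (S4) fails at $y$, and apply Lemma \ref{mincut} with $X=X_y$. We get disjoint $I,Z$ such that $U=(X\setminus I)\cup Z$ satisfies $\rho(U)\le(1-\tau/2)m$. By \eqref{small}, $\|U\|\le2-\tau^2$ and $(I,Z)$ is a closed pair. Vertices lying in both $X\setminus I$ and $Z$ have $x\le1/2$. So Lemma \ref{hall} gives
\[
2\le x(X\setminus I)+x(Z)+O(\theta)\le\|U\|+O(\theta),
\]
a contradiction.

\medskip\noindent\textbf{Case 2: $\xi>1/2$.} Put
\[
\alpha_1=\beta_1=\frac{\max\{x,\xi\}}{2\xi},\qquad\alpha_2=\frac{\one_L}m,\qquad\beta_2=\frac{\one_L}m+\frac{\one_{V\setminus L}}h .
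\]
Suppose (S2) fails at $w$, and apply Lemma \ref{mincut} with $X=X'_w$. Since $\beta_1\ge1/2$, we get a closed pair, and it satisfies $x(X\setminus I)+x(Z)\le(2-\tau)\xi$. This contradicts Lemma \ref{hall} and $x(X)\ge2\xi$. So (S2) holds.

It remains to choose $P$. Let $\nu=1/\xi-1\in[0,1)$, so that $\nu\xi=1-\xi$, and define
\[
D_P=\xi(2-p_0)-m'-(1-\nu)h .
\]
We claim that there are $P$ and $(c_1,c_0)\in\{(1,0),(b/2,as)\}$ with
\begin{equation}\label{choice}
m'\le\xi(2-p_0),\qquad c_0\le2-2\xi,\qquad1-c_1-\frac{c_0}{2\xi}+\frac{D_P}h\ge0 .
\end{equation}
If $D_P\ge0$ for some $P$, take that $P$ with $(1,0)$. So suppose $D_A,D_B<0$. We show that $P=B$ with $(b/2,as)$ works.

From $D_A<0$ we obtain
\begin{equation}\label{h2}
h_2>2\xi-s-(1-\nu)h_1=2\xi-a+\nu h_1>\nu h_1 .
\end{equation}
Substituting $r_1+h_1=2-s-b_0-h_2$ into $D_B$ and using \eqref{h2} gives
\begin{equation}\label{DB}
D_B=s+\nu(h_2+\xi b_0-2\xi)\ge-(1-\nu)(\nu h_1-s).
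\end{equation}
By \eqref{h2} and \eqref{DB}, $D_B+(1-\nu)h_2\ge0$, which is the first inequality of \eqref{choice}. Since $D_B<0$, we have $s<\nu h_1$, or equivalently $s<(1-\xi)a$. This gives the second inequality. Combined with \eqref{h2} and $h_1\le1-s$, it also gives
\[
h_2>2\xi-1+\nu(1-s)\ge2\xi-1+\nu\xi=\xi .
\]
Note that $\nu h_1-s=\nu a-s/\xi$. So $h_2$ times the left side of the third inequality is at least
\[
\frac a2(\xi-s)-(1-\nu)\Bigl(\nu a-\frac s\xi\Bigr).
\]
For fixed $a$ this is affine in $s$. It is nonnegative at $s=0$, since $\xi/2\ge1/4\ge\nu(1-\nu)$. It is nonnegative at $s=(1-\xi)a$, where the second term vanishes. This proves \eqref{choice}.

Condition (S3) now holds on $L$ because $\mu/2+m'/2\le1$, and outside $L$ by the first inequality of \eqref{choice}.

Finally, suppose (S4) fails at $y$. Lemma \ref{mincut} with $X=X_y\subseteq L$ gives disjoint $I,Z$ with
\[
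\frac{\rho(X\setminus I)}m+\frac{\rho(Z\cap L)}m+\frac{\rho(Z\setminus L)}h\le1-\frac\tau2 .
\]
As $h\le m$, \eqref{small} shows that $(I,Z)$ is a closed pair. Put $n=\|Z\setminus L\|\le2$. We have $\rho\ge m/2$ on $L$. Since $R,H\le1/(2\xi)$ and $R(V),H(V)\le1$, we also have
\[
\rho(Z\setminus L)\ge\Bigl(1-\frac{p_0}2\Bigr)n-m'\min\Bigl\{1,\frac n{2\xi}\Bigr\}.
\]
By Lemma \ref{hall},
\[
\xi\|X\setminus I\|\ge2-x(I)\ge2-c_0-c_1\bigl(\xi\|Z\cap L\|+n\bigr)-O(\theta).
\]
Since $c_1\le1$, these estimates give $F(n)\le1-\tau/2+O(\theta)<1$, where
\[
F(n)=\frac{2-c_0-c_1n}{2\xi}+\frac1h\Bigl(\Bigl(1-\frac{p_0}2\Bigr)n-m'\min\Bigl\{1,\frac n{2\xi}\Bigr\}\Bigr).
\]
But $F$ is affine on $[0,2\xi]$ and on $[2\xi,2]$. By \eqref{choice},
\[
F(0)=\frac{2-c_0}{2\xi}\ge1,\qquad F(2\xi)=2-c_1-\frac{c_0}{2\xi}+\frac{D_P}h\ge1 .
\]
Also $c_0\le2-2c_1$, so $F(2)\ge(2-p_0-m')/h\ge1$. Thus $F\ge1$ on $[0,2]$, a contradiction. Hence (S4) holds, and the proof is complete. \qed

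\section{Conclusion}\label{conclusion}

We have shown that, above minimum degree $(1/2+\varepsilon)k$, the spectral threshold for containing all trees with $k$ edges is asymptotically the Erd\H{o}s-S\'os threshold. Both of our theorems are approximate, and for Theorem \ref{maxdeg} some slack is unavoidable. We recall the following example without claiming novelty for it.

Let $k=2m$. Take an $(m-1)$-regular graph of diameter two with $\Omega(m^2)$ vertices, such as a Cartesian product of two equal cliques when $m$ is odd, and add a dominating vertex $v$. The resulting graph has minimum degree $k/2$ and maximum degree $\Omega(k^2)$. Let $T$ consist of two stars with $m-1$ leaves each, whose centres are joined by a path of length two. A centre placed away from $v$ uses its entire neighbourhood, including $v$. So $v$ must be the middle vertex of the path. The two centres then need disjoint closed neighbourhoods in a graph of diameter two, which is impossible.

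We leave open whether $C_\varepsilon$ can be taken to be $2+\varepsilon$. We also do not know whether any slack is needed in Theorem \ref{main}. A positive answer to the following problem would strengthen Theorem \ref{ES} exactly.

\begin{problem}
Does every graph with $\delta(G)\ge k/2$ and $\lambda(G)>k-1$ contain every tree with $k$ edges?
\end{problem}

\end{document}
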